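\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Endpoint regularity in time of the pressure]{Endpoint regularity in time of the pressure for H\"older solutions of Euler and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a weak solution of the incompressible Euler equations belongs to $L^\infty_t(C^\theta_x)$, with $\theta\in(0,1)$, then its pressure belongs to $C^{2\theta}_{t,x}$ (to the Zygmund class if $\theta=\frac12$). This removes the loss in the $C^{2\theta-}_{t,x}$ estimates of Isett and of Colombo and De Rosa. The result holds on the torus and up to the boundary of smooth bounded domains. On the torus it also holds with a dissipation $\nu(-\Delta)^\alpha$ of any order, uniformly in the viscosity, provided that for $\alpha\geq\frac12$ an initial layer is removed. Examples show that the exponent, the Zygmund class and the condition on the initial layer are optimal. We also obtain the endpoint exponent for periodic Euler flows with Besov regularity.
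\end{abstract}

\maketitle

\textbf{Keywords:} Euler and Navier--Stokes equations, pressure, endpoint estimates, time regularity, bounded domains, vanishing viscosity.

\textbf{2020 Mathematics Subject Classification:} 35Q31, 35Q30, 35B65, 35D30.

\section{Introduction}
Let $d\geq2$ and $0<T<\infty$. We study the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u+\div(u\otimes u)+\nabla p+\nu(-\Delta)^\alpha u=0\\
\div u=0
\end{array}\right.\qquad\text{in }(0,T)\times\Omega
\end{equation}
for a velocity $u$ and a pressure $p$, in one of the following two settings:
\begin{itemize}
\item[(P)] $\Omega=\T^d=\R^d/(2\pi\Z)^d$, $\nu\geq0$ and $\alpha>0$;
\item[(B)] $\Omega\subset\R^d$ is a bounded connected open set with smooth boundary and outer normal $n$, $\nu=0$, and $u\cdot n=0$ on $\partial\Omega$.
\end{itemize}
The case $\nu=0$ is the Euler system, and $\nu>0$, $\alpha=1$ is the Navier--Stokes system. A weak solution is a distributional solution with $p\in L^1((0,T)\times\Omega)$, normalized by $\int_\Omega p\,dx=0$.

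The class $u\in L^\infty((0,T),C^\theta)$ comes from the theories of Kolmogorov and Onsager \cite{K41,On49}, and for $\theta<\frac13$ it contains Euler flows which do not conserve energy \cite{Is18}. Dimensional analysis suggests that in this class the pressure has regularity $2\theta$, both in space and in time. In space this is known. We refer to \cite{Si11,Co14,Is23,CD20} for domains without boundary, and to De Rosa, Latocca and Stefani \cite{DLS23,DLS24}, following Bardos and Titi \cite{BT22}, for bounded domains and for the Zygmund estimate at $\theta=\frac12$.

In time, the known estimates lose an arbitrarily small amount of regularity. Isett \cite{Is23} proved that periodic Euler flows satisfy $u\in C^\theta_{t,x}$ and $p\in C^{2\theta-\eps}_{t,x}$ for every $\eps>0$. Colombo and De Rosa \cite[Theorem 1.1]{CD20} gave a proof by mollification, which also covers $\nu>0$ and $\alpha<\frac12$. The same loss appears in the Besov version of Colombo, De Rosa and Forcella \cite{CDF20}. For the periodic Navier--Stokes equations, Chang \cite{Ch26} recently bounded the $C^\theta_{t,x}$ norm of the velocity and the H\"older norms of the trajectories independently of $\nu$, after an initial layer. The extension of Isett's theory to bounded domains is put forward as a goal in \cite{DLS24}.

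Our main result reaches the exponent $2\theta$ in all these H\"older settings. We write $C^s_*$ for $C^s$ if $0<s<1$, for the Zygmund class if $s=1$, and for $C^{1,s-1}$ if $1<s<2$.

\begin{theorem}\label{t:main}
Let $\theta\in(0,1)$ and let $(u,p)$ be a weak solution of \eqref{NS}, in either setting, with $M:=\|u\|_{L^\infty((0,T),C^\theta(\Om))}<\infty$. Let $\tau\in[0,T)$, let $\sigma\in[0,1]$ satisfy $2\alpha\sigma<1$, and set
\[
\mu:=1+M+\nu^\sigma\tau^{\sigma-1}.
\]
The last term is understood to be $0$ if $\nu=0$ and $\nu$ if $\sigma=1$; in the other cases we require $\tau>0$. Then
\begin{align}
\|u\|_{C^\theta([\tau,T]\times\Om)}&\leq C\mu^\theta M,\label{est:u}\\
\|p\|_{C^{2\theta}_*([\tau,T]\times\Om)}&\leq C\mu^{2\theta}M^2,\label{est:p}
\end{align}
where $C$ depends only on $\Omega$, $\theta$, $\alpha$ and $\sigma$.
\end{theorem}

For the Euler equations one can take $\tau=0$. The same is true for $\alpha<\frac12$, with $\sigma=1$, and this gives the theorem of Colombo and De Rosa with $\eps=0$. For any $\alpha$, the choice $\sigma=0$ gives bounds on $[\tau,T]$ which are uniform over all $\nu\geq0$. For the Navier--Stokes equations the bounds are uniform on $[\nu^\gamma,T]$ for every $\gamma\in(0,1)$, by the choice $\sigma=\frac\gamma{1+\gamma}$. We do not treat viscous flows in bounded domains, and we do not look for the minimal smoothness of $\partial\Omega$.

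The same argument applies to Besov solutions.

\begin{theorem}\label{t:besov}
Let $\Omega=\T^d$, $\nu=0$, $\theta\in(0,1)$ and $a,b\in[1,\infty]$. Set $N=3$ if $\theta<\frac12$ and $N=4$ if $\theta\geq\frac12$. If $(u,p)$ is a weak solution of \eqref{NS} with $u\in L^{Na}((0,T),B^\theta_{Nb,\infty}(\T^d))$, then $p\in B^{2\theta}_{a,\infty}((0,T),L^b(\T^d))$. That is, $p\in L^a((0,T),L^b)$ and
\[
\sup_{0<h<T/2}h^{-2\theta}\|p(\cdot+2h)-2p(\cdot+h)+p\|_{L^a((0,T-2h),L^b(\T^d))}<\infty.
\]
\end{theorem}

In \cite[Theorem 1.1]{CDF20} the exponent is $2\theta-\eps$, with $1<b<\infty$, $N=3$ for $\theta\leq\frac12$ and $N=6$ for $\theta>\frac12$. Only at $\theta=\frac12$ do we ask for more integrability. Our last result shows that Theorem \ref{t:main} is optimal.

\begin{theorem}\label{t:sharp}
Let $\Omega=\T^d$ and $\theta\in(0,1)$.
\begin{itemize}
\item[$(i)$] There is an Euler flow $u\in L^\infty(\R,C^\theta)$ such that $|u(t,0)-u(0,0)|=|t|^\theta$ and $p(t,0)-p(0,0)=\frac1{2\theta}|t|^{2\theta}$ for $|t|\leq\frac12$.
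\item[$(ii)$] There are an Euler flow $u\in L^\infty(\R,C^{1/2})$, a point $x_0$ and a constant $c>0$ such that $|p(t,x_0)-p(0,x_0)|\geq c\,t\log\frac1t$ for all small $t>0$. Hence the Zygmund class cannot be replaced by the Lipschitz class.
\item[$(iii)$] If $\sigma\in[0,1]$ and $2\alpha\sigma\geq1$, then \eqref{est:p} is false, even for smooth solutions. In particular, for $\nu>0$ the estimate holds down to $t=0$ exactly when $\alpha<\frac12$.
\end{itemize}
\end{theorem}

We now describe the proof of Theorem \ref{t:main}. As in \cite{CD20}, we mollify the equation and use the commutator estimate of Constantin, E and Titi \cite{CET94}. The new point is to use two different scales. To estimate a time increment of size $r$, we average the pressure at scale $r$. Up to a term independent of time, this average equals
\[
\int_\Omega K:(u-c)\otimes(u-c)\,dy,
\]
where $K$ is a singular kernel truncated at scale $r$ and $c$ is a constant velocity; subtractions of this kind underlie \cite{Si11,Co14,CD20}. We then mollify the velocity at a scale $\delta\ll r$ and differentiate in time. The norm $\|K\|_{L^1}\sim\log\frac1r$ is the source of the $\eps$-loss. However, every term in which it appears turns out to be smaller than $r^{2\theta}$ by a power of $r$. The only term of critical size comes from transport, and it contains $\nabla K$, which produces no logarithm. This reflects Isett's principle that advective derivatives are better than time derivatives \cite{Is23}.

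The gap between the two scales also makes a boundary layer of width $\delta$ negligible, so that a cut-off as in \cite{BT18} suffices. Finally, we show that the viscous term obeys the bounds that we need for $\nabla p$. For $\alpha=1$, a damping estimate of this type was obtained in \cite{Ch26} by a maximum principle. We use instead Duhamel's formula along a trajectory.

\section{Notations and preliminary lemmas}
In setting (B) we dilate $\Omega$ into the unit ball and regard it as a subset of $\T^d$. In setting (P) all conditions and terms involving $\partial\Omega$ are void. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\Omega,\theta,\alpha,\sigma$. Our convention is $(\div(v\otimes w))^i=\partial_k(v^iw^k)$. A vector field is \emph{admissible} if it belongs to $C^\theta(\Om)$, is divergence free and is tangent to $\partial\Omega$. The Zygmund and Besov norms are
\[
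\|F\|_{C^1_*(D)}:=\|F\|_{C^0}+\sup\frac{|F(z+\zeta)+F(z-\zeta)-2F(z)|}{|\zeta|},\qquad
\|F\|_{B^\theta_{b,\infty}}:=\|F\|_{L^b}+\sup_z\frac{\|F(\cdot+z)-F\|_{L^b}}{|z|^\theta},
\]
where the first supremum is over the segments $[z-\zeta,z+\zeta]\subset D$.

Let $\omega\in C^\infty_c(B_1)$ be an even nonnegative mollifier, $\omega_\delta:=\delta^{-d}\omega(\cdot/\delta)$, and $F_\delta:=F*\omega_\delta$. The tensor $R_\delta:=u_\delta\otimes u_\delta-(u\otimes u)_\delta$ does not change if a constant is added to $u$. At points of $\Omega$ at distance more than $\delta$ from $\partial\Omega$ we have (see \cite{CET94})
\begin{equation}\label{cet}
|\nabla u_\delta|\lesssim\delta^{\theta-1}\|u\|_{C^\theta},\qquad|R_\delta|\lesssim\delta^{2\theta}\|u\|_{C^\theta}^2.
\end{equation}
We set
\[
\chi_\delta:=\min\big\{1,\big(\delta^{-1}\dist(\cdot,\T^d\setminus\Omega)-2\big)_+\big\},\qquad\Sigma_\delta:=\{\dist(\cdot,\partial\Omega)<5\delta\},
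\]
so that $\chi_\delta=1$ and $\Sigma_\delta=\emptyset$ in setting (P). At almost every point, $\nabla\chi_\delta$ is parallel to the normal at the nearest boundary point. Hence for admissible $u$
\begin{equation}\label{flux}
|u\cdot\nabla\chi_\delta|+|u_\delta\cdot\nabla\chi_\delta|\lesssim\delta^{\theta-1}\|u\|_{C^\theta}\mathbf 1_{\Sigma_\delta}.
\end{equation}

For $\lambda\in\{1,2,4,\dots\}$, let $P_\lambda$ be the Littlewood--Paley projections on $\T^d$, and let $\tilde P_\lambda$ be fattened projections with $\tilde P_\lambda P_\lambda=P_\lambda$. Both are convolutions with kernels $\lambda^d\phi(\lambda\,\cdot)$, where $\phi$ is an even Schwartz function on $\R^d$ whose Fourier transform is supported in an annulus. For $G$ with zero average, smooth $g$ and $1\leq b\leq\infty$,
\begin{equation}\label{lp}
|\langle G,g\rangle|\leq\sum_\lambda\|P_\lambda G\|_{L^\infty}\|\tilde P_\lambda g\|_{L^1},\qquad
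\|\tilde P_\lambda g\|_{L^b}\leq\int_{\R^d}\lambda^d|\phi(\lambda z)|\,\|g(\cdot+z)-g\|_{L^b}\,dz.
\end{equation}

Let $0<r\leq1$, $B_{2r}(x)\subset\Omega$ and $m\in\{0,1,2\}$. We denote by $\A_m(x,r)$ the set of $\varphi\in C_c^\infty(B_r(x))$ which satisfy $|D^j\varphi|\leq r^{-d-j}$ for $j\leq2$ and are orthogonal to the polynomials of degree less than $m$. Thus $\A_2\subset\A_1\subset\A_0$. Given $x$ and $r$, we put
\[
\rho(y):=r+|y-x|,\qquad L:=1+\log\tfrac1r.
\]
Since $|\Sigma_\ell\cap B_R(x)|\lesssim\ell R^{d-1}$ for $R\geq\ell$, a dyadic decomposition gives
\begin{equation}\label{ints}
\int_\Omega\rho^{\beta-d}\leq C_\beta\begin{cases}r^\beta&\beta<0,\\L&\beta=0,\\1&\beta>0,\end{cases}
\qquad\qquad\int_{\Sigma_\ell}\rho^{\theta-d}\lesssim\ell\,(\ell+r)^{\theta-1}.
\end{equation}
To each $\varphi\in C_c^\infty(\Omega)$ we associate the symmetric matrix field
\begin{equation}\label{defK}
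K:=D^2\psi,\qquad\text{where}\quad-\Delta\psi=\varphi-\frac1{|\Omega|}\int_\Omega\varphi\ \text{ in }\Omega,\quad\partial_n\psi=0\ \text{ on }\partial\Omega.
\end{equation}
The next two lemmas are of a standard nature and are proved in Appendix \ref{A:kernel}.

\begin{lemma}\label{l:kernel}
If $\varphi\in\A_m(x,r)$, then $|K|+\rho|\nabla K|\lesssim r^m\rho^{-d-m}$ in $\Om$.
\end{lemma}

\begin{lemma}\label{l:averages}
There are $r_0\in(0,\frac12]$ and, for $y\in\Om$ and $r\leq r_0$, functions $\varphi_{y,r}\in C\A_0(y',r)$, with $|y'-y|=5r$ and $\int\varphi_{y,r}=1$, having the following property. Let $s\in(0,2)$ and let $F$ be a distribution in $\Omega$ such that
\[
|\langle F,\varphi\rangle|\leq Hr^s\ \text{ for all }\varphi\in\A_2(x,r),\qquad|\langle F,\varphi\rangle|\leq H\ \text{ for all }\varphi\in\A_0(x,r_0),
\]
for all $x$ and $r$ as above. Then $\|F\|_{C^s_*(\Om)}\leq C_sH$ and $|F(y)-\langle F,\varphi_{y,r}\rangle|\leq C_sHr^s$.
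\end{lemma}

\section{Proofs of the main theorems}
We begin with estimates at a fixed time. For admissible $u$, we define the distribution $p[u]$ by
\begin{equation}\label{defp}
\langle p[u],\varphi\rangle:=\int_\Omega K:u\otimes u\,dy,
\end{equation}
with $K$ as in \eqref{defK}. If $w$ is admissible and $c\in\R^d$, then
\begin{equation}\label{cancel}
\int_\Omega K:w\otimes c=\int_\Omega w\cdot\nabla(c\cdot\nabla\psi)=0.
\end{equation}
Consequently
\begin{equation}\label{galileo}
\langle p[u],\varphi\rangle=\int_\Omega K:(u-c)\otimes(u-c)-\int_\Omega K:c\otimes c\qquad\text{for every }c\in\R^d.
\end{equation}
Part $(i)$ of the next proposition is known, see \cite{DLS23,DLS24} for simply connected domains with less regular boundary. We include the proof, which is short when the boundary is smooth.

\begin{proposition}\label{p:space}
Let $u$ and $\tilde u$ be admissible. Then
\begin{itemize}
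\item[$(i)$] $\|p[u]\|_{C^{2\theta}_*(\Om)}\lesssim\|u\|^2_{C^\theta}$, and $|p[u](y)-\langle p[u],\varphi_{y,r}\rangle|\lesssim r^{2\theta}\|u\|^2_{C^\theta}$;
\item[$(ii)$] $\|p[u]-p[\tilde u]\|_{C^\theta(\Om)}\lesssim\|u-\tilde u\|_{C^0}\|u+\tilde u\|_{C^\theta}$.
\end{itemize}
\end{proposition}
\begin{proof}
We apply Lemma \ref{l:averages}. Its second hypothesis is clear in both cases, because $|K|\lesssim1$ when $r=r_0$. So let $\varphi\in\A_2(x,r)$.

$(i)$ Take $c=u(x)$. By Lemma \ref{l:kernel}, the first integral in \eqref{galileo} is at most
\[
C\|u\|_{C^\theta}^2\,r^2\int_\Omega\rho^{2\theta-d-2}\lesssim\|u\|_{C^\theta}^2r^{2\theta}.
\]
The second one vanishes on the torus. In setting (B), let $c^\top:=c-(c\cdot n)n$, and let $\pi_c$ be the harmonic function with zero average and $\partial_n\pi_c=-\div_{\partial\Omega}((c\cdot n)c^\top)$. This datum is smooth and has zero integral, so $\|\pi_c\|_{C^2}\lesssim|c|^2$. Since $\nabla\psi$ is tangent to $\partial\Omega$,
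\[
\int_\Omega K:c\otimes c=\int_{\partial\Omega}(c\cdot n)\,c^\top\cdot\nabla\psi=\int_{\partial\Omega}\psi\,\partial_n\pi_c=\int_\Omega\nabla\psi\cdot\nabla\pi_c=\int_\Omega\pi_c\,\varphi.
\]
The last integral is at most $C|c|^2r^2$, because $\varphi\in\A_2(x,r)$.

$(ii)$ Take $c=u(x)+\tilde u(x)$. By \eqref{cancel} and the symmetry of $K$,
\[
|\langle p[u]-p[\tilde u],\varphi\rangle|=\Big|\int_\Omega K:(u-\tilde u)\otimes(u+\tilde u-c)\Big|\lesssim r^\theta\|u-\tilde u\|_{C^0}\|u+\tilde u\|_{C^\theta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\subsubsection{Reductions and space regularity of $p$}
The pair $\mu^{-1}u(t/\mu,x)$, $\mu^{-2}p(t/\mu,x)$ solves \eqref{NS} with viscosity $\nu/\mu$. If $\tau$ is replaced by $\mu\tau$, this rescaling divides both $M$ and $\nu^\sigma\tau^{\sigma-1}$ by $\mu$. It therefore suffices to assume
\begin{equation}\label{normal}
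M\leq1,\qquad\nu^\sigma\tau^{\sigma-1}\leq1,
\end{equation}
and to bound the norms in \eqref{est:u} and \eqref{est:p} by $CM$ and $CM^2$.

By the equation, $u$ is continuous in time as a distribution. By the Arzel\`a--Ascoli theorem we may thus assume that $u\in C^0([0,T]\times\Om)$, and that $u(t)$ is admissible with $\|u(t)\|_{C^\theta}\leq M$ for every $t$.

Next we identify the pressure. Test \eqref{NS} with $\zeta(t)\chi_\delta\nabla\psi$, where $\zeta\in C^\infty_c((0,T))$ and $\psi$ is as in \eqref{defK}, and let $\delta\to0$. The term containing $u\cdot\nabla\chi_\delta$ tends to zero by \eqref{flux}. So does the integral of $p\nabla\chi_\delta\cdot\nabla\psi$, since $p\in L^1$ and $\partial_n\psi=0$ makes $\nabla\chi_\delta\cdot\nabla\psi$ uniformly bounded. The time derivative and the viscous term disappear in the limit, because $u$ is orthogonal to gradients. Hence $p(t)=p[u(t)]$ for almost every $t$, and we use this representative for all $t$. By Proposition \ref{p:space}, it is continuous and
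\begin{equation}\label{pspace}
\|p(t)\|_{C^{2\theta}_*}\lesssim M^2,\qquad|p(t,y)-\langle p(t),\varphi_{y,r}\rangle|\lesssim M^2r^{2\theta}.
\end{equation}

\subsubsection{Time regularity of $u$ and of the forces}
Fix $\kappa>0$ such that
\begin{equation}\label{kappa}
\kappa<\min\{\theta,\,1-\theta,\,1-2\alpha\sigma\},\qquad\text{and}\quad\kappa<1-2\theta\ \text{ if }\theta<\tfrac12.
\end{equation}
Let $\bar p$ be the extension of $p$ to $\T^d$ by a linear operator which is bounded on $C^s$ for all $s\in(0,1)$, for instance a reflection followed by a cut-off. Set
\[
f:=\nu(-\Delta)^\alpha u,\qquad G:=\nabla\bar p+f.
\]
Then $G$ has zero average and $\partial_tu+\div(u\otimes u)+G=0$ in $\Omega$. We claim that
\begin{equation}\label{G1}
\|P_\lambda G(t)\|_{L^\infty}\lesssim M\lambda^{1-\theta-\kappa}\qquad\text{for }t\in[\tau/2,T].
\end{equation}
For $\nabla\bar p$ this follows from \eqref{pspace}, since $\theta+\kappa<\min\{1,2\theta\}$. If $\nu>0$, we apply Lemma \ref{l:viscous} with $\tilde u=u(\cdot,\cdot+z)$. By \eqref{normal} and \eqref{kappa}, it gives
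\[
\|P_\lambda f(t,\cdot+z)-P_\lambda f(t)\|_{L^\infty}\lesssim M|z|^\theta\lambda^{1-\kappa}.
\]
The second inequality in \eqref{lp}, with $g=P_\lambda f(t)$, completes the proof of \eqref{G1}.

If $\varphi\in\A_0(x,r)$, then $\|\tilde P_\lambda\varphi\|_{L^1}\lesssim\min\{1,(\lambda r)^{-1}\}$. Hence on $[\tau/2,T]$
\[
\Big|\frac d{dt}\langle u,\varphi\rangle\Big|\lesssim M^2r^{\theta-1}+M\sum_\lambda\lambda^{1-\theta}\min\{1,(\lambda r)^{-1}\}\lesssim Mr^{\theta-1}.
\]
We also have $|u(t,y)-\langle u(t),\varphi_{y,r}\rangle|\lesssim Mr^\theta$. Choosing $r=|t-s|$, we obtain
\begin{equation}\label{utime}
\|u(t)-u(s)\|_{C^0}\lesssim M|t-s|^\theta\qquad\text{for }s,t\in[\tau/2,T].
\end{equation}
Here and below, increments larger than $r_0$ are controlled by the supremum norm. This proves \eqref{est:u}.

Proposition \ref{p:space}$(ii)$ and \eqref{utime} now give, for $s,t\in[\tau,T]$,
\begin{align}
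\|p(t)-p(s)\|_{C^\theta}&\lesssim M^2|t-s|^\theta,\label{mixed}\\
\|P_\lambda(G(t)-G(s))\|_{L^\infty}&\lesssim M\lambda^{1-\kappa}|t-s|^\theta.\label{G2}
\end{align}
In \eqref{G2}, the contribution of $\nabla\bar p$ is bounded by \eqref{mixed}. For that of $f$ we apply Lemma \ref{l:viscous} with $\tilde u=u(\cdot+h,\cdot)$, $h=|t-s|$, on the time interval $[\tau/2,T-h]$, and we use \eqref{utime}.

\subsubsection{Time regularity of the averages of $p$}
The following estimates are the core of the proof.

\begin{proposition}\label{p:key}
Assume \eqref{normal}. Let $\varphi\in\A_0(x,r)$ and $q(t):=\langle p(t),\varphi\rangle$, and let $s,t\in[\tau,T]$ with $|t-s|\leq r$.
\begin{itemize}
\item[$(i)$] If $\theta<\frac12$, then $|q(t)-q(s)|\lesssim M^2r^{2\theta}$.
\item[$(ii)$] If $\theta\geq\frac12$, then $q\in C^1([\tau,T])$, $|q'(t)|\lesssim M^2L$ and $|q'(t)-q'(s)|\lesssim M^2r^{2\theta-1}$. If moreover $\varphi\in\A_1(x,r)$, then $|q'(t)|\lesssim M^2r^{2\theta-1}$.
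\end{itemize}
\end{proposition}
\begin{proof}
We use Lemma \ref{l:kernel} and \eqref{ints} throughout. Let $J\subset[\tau,T]$ be a closed interval of length at most $r$, and fix $t_0\in J$. Put $c:=u(t_0,x)$ and $v:=u-c$. By \eqref{utime}, for $s,t\in J$,
\begin{equation}\label{v}
|v(t)|\lesssim M\rho^\theta,\qquad|v(t)-v(s)|\lesssim Mr^\theta\qquad\text{in }\Om.
\end{equation}
Let $0<\delta\leq r$ and $\chi:=\chi_\delta$. The weight $\rho$ varies by at most a factor $2$ within distance $\delta$, so \eqref{v} also holds for $v_\delta$ on the support of $\chi$. We compare $q$ with
\[
Q(t):=\int_\Omega\chi K:v_\delta\otimes v_\delta\,dy.
\]

\emph{Step 1: the approximation error.} Since $v_\delta\otimes v_\delta=(v\otimes v)_\delta+R_\delta$, formula \eqref{galileo} gives
\[
q-Q=\int_\Omega\big(K-(\chi K)_\delta\big):v\otimes v-\int_\Omega\chi K:R_\delta-\int_\Omega K:c\otimes c.
\]
The last term does not depend on time. We have $|K-(\chi K)_\delta|\lesssim\delta\rho^{-d-1}+\rho^{-d}\mathbf 1_{\Sigma_\delta}$, and by \eqref{v} the time increments of $v\otimes v$ in $J$ are at most $CM^2r^\theta\rho^\theta$. Together with \eqref{cet}, this yields
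\begin{equation}\label{error}
|(q-Q)(t)-(q-Q)(s)|\lesssim M^2\big(\delta r^{2\theta-1}+L\delta^{2\theta}\big).
\end{equation}

\emph{Step 2: the derivative of $Q$.} In a neighbourhood of the support of $\chi$,
\[
\partial_tv_\delta+u_\delta\cdot\nabla v_\delta=\div R_\delta-G_\delta.
\]
Let $g:=\chi Kv_\delta$, extended by zero to $\T^d$. Then $Q\in C^1(J)$ and $Q'=2\int\partial_tv_\delta\cdot g$. Integrating by parts, we find $Q'=I+II+III$, where
\begin{gather*}
I:=\int\chi\,(u_\delta\cdot\nabla K):v_\delta\otimes v_\delta,\qquad
II:=\int(u_\delta\cdot\nabla\chi)\,K:v_\delta\otimes v_\delta-2\int R_\delta:\nabla g,\\
III:=-2\langle G,g_\delta\rangle.
\end{gather*}
By \eqref{v}, and since $\rho\lesssim1$,
\begin{equation}\label{I}
|I|\lesssim M^3\int_\Omega\rho^{2\theta-d-1},\qquad|I(t)-I(s)|\lesssim M^3r^\theta\int_\Omega\rho^{\theta-d-1}\lesssim M^3r^{2\theta-1}.
\end{equation}
Moreover
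\begin{equation}\label{gradg}
\|\nabla g\|_{L^1}\lesssim M\Big(\frac1\delta\int_{\Sigma_\delta}\rho^{\theta-d}+\int_\Omega\rho^{\theta-d-1}+\delta^{\theta-1}\int_\Omega\rho^{-d}\Big)\lesssim ML\delta^{\theta-1}.
\end{equation}
Hence \eqref{cet} and \eqref{flux} imply
\begin{equation}\label{II}
|II|\lesssim M^3\big(\delta^\theta r^{\theta-1}+L\delta^{3\theta-1}\big).
\end{equation}

\emph{Step 3: the regularity of $g$.} We claim that
\begin{equation}\label{transg}
\|g(\cdot+z)-g\|_{L^1}\lesssim ML\min\{|z|^\theta,|z|\delta^{\theta-1}\}.
\end{equation}
Let $\ell:=|z|$. For $\ell\leq\delta$ this follows from \eqref{gradg}, and for $\ell\geq1$ from $\|g\|_{L^1}\lesssim M$. For $\delta<\ell<1$, let $S:=B_{2\ell}(x)\cup\Sigma_\ell$. Since $|g|\lesssim M\rho^{\theta-d}$, the integral of $|g|$ over $S\cup(S+z)$ is at most $CM\ell^\theta$. If $y\notin S$, the segment $[y,y+z]$ lies either outside $\Omega$, where $g=0$, or in $\{\chi=1\}$. Along it, $\rho$ is comparable to $\rho(y)\geq2\ell$. Therefore
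\[
|g(y+z)-g(y)|\lesssim M\big(\ell\rho^{\theta-d-1}+\ell^\theta\rho^{-d}\big)(y)\lesssim M\ell^\theta\rho(y)^{-d},
\]
and \eqref{transg} follows by integration. By \eqref{lp}, we deduce
\begin{equation}\label{Pg}
\|\tilde P_\lambda g_\delta\|_{L^1}\leq\|\tilde P_\lambda g\|_{L^1}\lesssim ML\min\{\lambda^{-\theta},\lambda^{-1}\delta^{\theta-1}\}.
\end{equation}

\emph{Step 4: proof of $(i)$.} Here $1-2\theta-\kappa>0$. By \eqref{lp}, \eqref{G1} and \eqref{Pg},
\begin{equation}\label{IIIlow}
|III|\lesssim M^2L\Big(\sum_{\lambda\leq1/\delta}\lambda^{1-2\theta-\kappa}+\delta^{\theta-1}\sum_{\lambda>1/\delta}\lambda^{-\theta-\kappa}\Big)\lesssim M^2L\delta^{2\theta-1+\kappa}.
\end{equation}
With \eqref{I}, \eqref{II} and $\kappa<\theta$, this gives $|Q'|\lesssim M^2(r^{2\theta-1}+L\delta^{2\theta-1+\kappa})$. Choose $\delta=r^{1/(1-\kappa)}$, so that $r\delta^{2\theta-1+\kappa}=\delta^{2\theta}$. By \eqref{error},
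\[
|q(t)-q(s)|\lesssim M^2\big(r^{2\theta}+Lr^{\frac{2\theta}{1-\kappa}}\big)\lesssim M^2r^{2\theta}.
\]

\emph{Step 5: proof of $(ii)$.} Now we let $\delta\to0$ with $r$ fixed. The right-hand sides of \eqref{error} and \eqref{II} tend to zero, and $I$ converges uniformly on $J$. The term $III$ also converges uniformly. Indeed, $g_\delta\to\mathbf 1_\Omega Kv$ in $L^1$, uniformly in time, and the terms of the series
\[
III=-2\sum_\lambda\int P_\lambda G\cdot\tilde P_\lambda g_\delta
\]
are dominated by the summable sequence $CM^2L\lambda^{1-2\theta-\kappa}$. Thus $q\in C^1(J)$ and $q'=\lim(I+III)$. In particular $|q'|\lesssim M^2L$.

By \eqref{v} we have $\|g(t)-g(s)\|_{L^1}\lesssim MLr^\theta$. Combining this with \eqref{Pg}, and \eqref{G2} with \eqref{G1}, we get
\begin{align*}
\|\tilde P_\lambda(g(t)-g(s))\|_{L^1}&\lesssim ML\min\{r,\lambda^{-1}\}^\theta,\\
\|P_\lambda(G(t)-G(s))\|_{L^\infty}&\lesssim M\lambda^{1-\kappa}\min\{r,\lambda^{-1}\}^\theta.
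\end{align*}
We pair the first bound with \eqref{G1} and the second with \eqref{Pg}. Since $1-\theta-\kappa>0>1-2\theta-\kappa$,
\begin{equation}\label{IIIhigh}
|III(t)-III(s)|\lesssim M^2L\sum_\lambda\lambda^{1-\theta-\kappa}\min\{r,\lambda^{-1}\}^\theta\lesssim M^2Lr^{2\theta-1+\kappa}\lesssim M^2r^{2\theta-1}.
\end{equation}
Together with \eqref{I}, this proves the estimate for $q'(t)-q'(s)$.

Finally, if $\varphi\in\A_1(x,r)$, the bounds for $K$ and $\nabla K$ gain a factor $r/\rho$. Hence $|I|\lesssim M^3r^{2\theta-1}$ and $\|g\|_{L^1}\lesssim Mr^\theta$. By the latter bound and \eqref{Pg}, $|III|$ is itself controlled by the sum in \eqref{IIIhigh}.
\end{proof}

\subsubsection{Time regularity of $p$, for $\theta<\frac12$}
Let $r=|t-s|\leq r_0$ and $q=\langle p,\varphi_{y,r}\rangle$. By \eqref{pspace} and Proposition \ref{p:key}$(i)$,
\[
|p(t,y)-p(s,y)|\lesssim M^2r^{2\theta}+|q(t)-q(s)|\lesssim M^2|t-s|^{2\theta}.
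\]
With \eqref{pspace}, this proves \eqref{est:p}.

\subsubsection{Time regularity of $p$, for $\theta=\frac12$}
Let $0<h\leq r_0$ and $q=\langle p,\varphi_{y,h}\rangle$. By Proposition \ref{p:key}$(ii)$,
\[
|q(t+h)+q(t-h)-2q(t)|\leq\int_{t-h}^t|q'(s+h)-q'(s)|\,ds\lesssim M^2h.
\]
By \eqref{pspace}, the same bound holds for $p(\cdot,y)$. The second difference of $p$ at $(t,y)$ in a direction $(h,\xi)$ is the sum of the second differences in the directions $(h,0)$ and $(0,\xi)$ and of
\[
\sum_\pm\Big[\big(p(t\pm h)-p(t)\big)(y\pm\xi)-\big(p(t\pm h)-p(t)\big)(y)\Big].
\]
By \eqref{mixed}, this sum is at most $CM^2h^{1/2}|\xi|^{1/2}$. This proves \eqref{est:p}.

\subsubsection{Regularity of $\partial_tp$ and $\nabla p$, for $\theta>\frac12$}
By Proposition \ref{p:key}$(ii)$, $\partial_tp(t)$ exists as a distribution in $\Omega$ for every $t\in[\tau,T]$. It satisfies the hypotheses of Lemma \ref{l:averages} with exponent $2\theta-1$ and $H=CM^2$. Hence $\|\partial_tp(t)\|_{C^{2\theta-1}}\lesssim M^2$. Moreover, with $r=|t-s|\leq r_0$ and $q=\langle p,\varphi_{y,r}\rangle$,
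\[
|\partial_tp(t,y)-\partial_tp(s,y)|\lesssim M^2r^{2\theta-1}+|q'(t)-q'(s)|\lesssim M^2r^{2\theta-1}.
\]
Similarly, \eqref{pspace} and \eqref{mixed} give
\[
|\nabla p(t,y)-\nabla p(s,y)|\lesssim M^2r^{2\theta-1}+|\langle p(t)-p(s),\nabla\varphi_{y,r}\rangle|\lesssim M^2r^{2\theta-1}.
\]
The proof of Theorem \ref{t:main} is complete.\qed

\subsection{Proof of Theorem \ref{t:besov}}
Here the constants may also depend on $u$ and $T$. For $1\leq k\leq N$, let $\|\cdot\|_k$ be the norm of $L^{Na/k}_t(L^{Nb/k}_x)$, taken on the time interval where the function is defined. Then $\|FF'\|_{k+l}\leq\|F\|_k\|F'\|_l$ and $\|F\|_{k+1}\lesssim\|F\|_k$. We write $D_z$ and $D^h$ for the increments in space and in time. By assumption and \cite{CET94},
\[
\|D_zu\|_1\lesssim|z|^\theta,\qquad\|\nabla u_\delta\|_1\lesssim\delta^{\theta-1},\qquad\|R_\delta\|_2\lesssim\delta^{2\theta}.
\]

\subsubsection{Preliminary bounds}
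The kernel of $P_\lambda(-\Delta)^{-1}D^2$ has the form $\lambda^dK_1(\lambda\,\cdot)$, where $K_1$ is the Hessian of an even Schwartz function. As in \eqref{galileo},
\[
P_\lambda p=\int_{\R^d}\lambda^dK_1(\lambda z):D_zu\otimes D_zu\,dz.
\]
Hence $\|P_\lambda p\|_2\lesssim\lambda^{-2\theta}$. Since $\omega$ is even, it follows that
\[
\|p\|_2\lesssim1,\qquad\|p-p_r\|_2\lesssim\sum_\lambda\min\{1,\lambda^2r^2\}\lambda^{-2\theta}\lesssim r^{2\theta}.
\]
The equation gives $\|\partial_tP_\lambda u\|_2\lesssim\lambda^{1-\theta}$, so that $\|D^hu\|_2\lesssim\sum_\lambda\min\{h\lambda^{1-\theta},\lambda^{-\theta}\}\lesssim h^\theta$. Going back to the formula for $P_\lambda p$, we get $\|D^hP_\lambda p\|_3\lesssim\lambda^{-\theta}h^\theta$. Thus $G=\nabla p$ satisfies the analogues of \eqref{G1} and \eqref{G2}, with $\kappa$ as in \eqref{kappa}:
\[
\|P_\lambda G\|_2\lesssim\lambda^{1-\theta-\kappa},\qquad\|D^hP_\lambda G\|_3\lesssim\lambda^{1-\kappa}h^\theta.
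\]

\subsubsection{The endpoint estimate}
It suffices to consider $h\leq1$. Let $r=h$ and $\delta\leq r$, let $K$ be associated with $\omega_r\in C\A_0(0,r)$, and set
\[
Q(t,x):=\int_{\T^d}K(z):(u_\delta\otimes u_\delta)(t,x+z)\,dz.
\]
Since $K-K_\delta$ is a Hessian,
\[
p_r-Q=\int(K-K_\delta)(z):D_zu\otimes D_zu\,dz-\int K(z):R_\delta(x+z)\,dz,
\]
and hence $\|p_r-Q\|_2\lesssim\delta\int\rho^{2\theta-d-1}+L\delta^{2\theta}$. Put $g(z):=K(z)D_zu_\delta$, which is a function of $(t,x)$ for each $z$. As $\partial_tu_\delta$ is divergence free, \eqref{cancel} gives $\partial_tQ=2\int\partial_tu_\delta(x+z)\cdot g(z)\,dz=I+II+III$, where
\begin{gather*}
I=\int\big(u_\delta(x+z)\cdot\nabla K(z)\big):D_zu_\delta\otimes D_zu_\delta\,dz,\qquad II=-2\int R_\delta(x+z):\nabla_zg(z)\,dz,\\
III=-2\int G_\delta(x+z)\cdot g(z)\,dz.
\end{gather*}
The proofs of \eqref{gradg} and \eqref{Pg} use only bounds for the size, the increments and the gradient of $v_\delta$. The map $z\mapsto D_zu_\delta$ obeys the same bounds in the norm $\|\cdot\|_1$. So, with $\tilde P_\lambda$ acting in $z$,
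\[
\int\|\nabla_zg\|_1\,dz\lesssim L\delta^{\theta-1},\qquad\int\|\tilde P_\lambda g\|_1\,dz\lesssim L\min\{\lambda^{-\theta},\lambda^{-1}\delta^{\theta-1}\}.
\]
We also have $\int\|D^hg\|_2\,dz\lesssim Lr^\theta$. By the inequalities of Minkowski and H\"older,
\[
\|I\|_3\lesssim\int\rho^{2\theta-d-1},\qquad\|II\|_3\lesssim L\delta^{3\theta-1}.
\]

If $\theta<\frac12$, the sum in \eqref{IIIlow} gives $\|III\|_3\lesssim L\delta^{2\theta-1+\kappa}$. With $\delta=r^{1/(1-\kappa)}$ we conclude that
\[
\|D^hp\|_3\lesssim\|p-Q\|_2+h\|\partial_tQ\|_3\lesssim h^{2\theta}.
\]
If $\theta\geq\frac12$, take $\delta=r^2$, so that $\|p-Q\|_2\lesssim r^{2\theta}$ and $\|II\|_3\lesssim r^{2\theta-1}$. As in \eqref{I}, $\|D^hI\|_4\lesssim r^\theta\int\rho^{\theta-d-1}\lesssim r^{2\theta-1}$. In $D^hIII$ we pair $\|D^hP_\lambda G\|_3$ with $\|\tilde P_\lambda g\|_1$, and $\|P_\lambda G\|_2$ with $\|D^h\tilde P_\lambda g\|_2$. This produces the sum in \eqref{IIIhigh}, so $\|D^hIII\|_4\lesssim r^{2\theta-1}$. Therefore
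\[
\|D^hD^hp\|_4\lesssim\|p-Q\|_2+h\|D^h\partial_tQ\|_4\lesssim h^{2\theta}.
\]
Since $\|\cdot\|_N$ is the norm of $L^a_t(L^b_x)$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{t:sharp}}
It is enough to treat $d=2$, since planar solutions extend trivially to higher dimensions. We identify $\R^2$ with $\mathbb C$, and fix a smooth $\eta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The first two examples consist of radial vortices carried by a rigid motion, a well-known device (see for instance \cite{CF13}). They rest on the identity
\begin{equation}\label{vortex}
u=X'(t)+w(|y|)\,iy,\quad y=x-X(t)\qquad\Longrightarrow\qquad\partial_tu+u\cdot\nabla u=X''(t)-w(|y|)^2y.
\end{equation}
In both, $u$ and $p$ are constant outside a disc of radius $1$, so they can be made periodic. The average of $p$ will not depend on time, and we do not subtract it.

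\subsubsection{Optimality of the exponents}
Take $X(t)=t$ and $w(s)=\eta(s)s^{\theta-1}$ in \eqref{vortex}, and set $p=-\int_{|y|}^\infty\eta(s)^2s^{2\theta-1}\,ds$. Then $u\in L^\infty(\R,C^\theta)$, and $(u,p)$ solves the Euler equations away from $y=0$. Being bounded, it is a weak solution everywhere. Evaluating at $x=0$ gives $(i)$.

\subsubsection{The pressure need not be Lipschitz}
For $k\geq0$ let $r_k:=4^{-k}$ and $W_k:=2^{k+1}-1$, and let $W_{-1}:=0$. Define
\begin{gather*}
X_0(t):=t,\qquad X_{k+1}(t):=X_k(t)+r_{k+1}e^{iW_kt},\\
V_k(y):=2^k\eta(|y|/r_k)\,iy,\qquad\Pi_k(y):=-\int_{|y|}^\infty\Big[\big(W_{k-1}+2^k\eta(s/r_k)\big)^2-W_{k-1}^2\Big]s\,ds,\\
u^n:=1+\sum_{k=0}^nV_k(x-X_k),\qquad p^n:=\sum_{k=0}^n\Pi_k(x-X_k).
\end{gather*}
We have $B_{r_{k+1}}(X_{k+1})\subset B_{r_k/2}(X_k)$ and $X_{k+1}'-X_k'=iW_k(X_{k+1}-X_k)$. Starting from $u^{-1}=1$, it follows by induction that $u^{n-1}=X_n'+iW_{n-1}(x-X_n)$ in $B_{r_n}(X_n)$. By \eqref{vortex}, adding $V_n$ changes $\partial_tu+u\cdot\nabla u$ by $-\nabla\Pi_n$ in this disc, and it changes nothing outside. Hence each $(u^n,p^n)$ is a smooth Euler flow. Since $|V_k|\lesssim2^{-k}$, $|\nabla V_k|\lesssim2^k$ and $|\Pi_k|\lesssim r_k$, these flows converge uniformly to a weak solution $(u,p)$ with $u\in L^\infty(\R,C^{1/2})$.

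Let $x_0:=\frac13$, so that $x_0-X_k(0)=r_k/3$. For $t>0$, the displacement $\xi_k:=X_k(t)-X_k(0)$ satisfies
\[
\xi_k=t+\sum_{j<k}r_{j+1}(e^{iW_jt}-1),\qquad|\xi_k|\leq2t,\qquad\operatorname{Re}\xi_k\geq t-\tfrac12kt^2.
\]
Suppose that $r_k\geq48t$. Then $\operatorname{Re}\xi_k\geq t/2$, $x_0\in B_{r_k/2}(X_k(t))$, and
\[
|x_0-X_k(t)|^2-|x_0-X_k(0)|^2=-\tfrac23r_k\operatorname{Re}\xi_k+|\xi_k|^2\leq-\tfrac14r_kt.
\]
In $B_{r_k/2}(0)$ we have $\Pi_k(y)=\frac12(W_k^2-W_{k-1}^2)|y|^2+\text{const}$, and $W_k^2-W_{k-1}^2\geq1/r_k$. So each such $k$ contributes at least $t/8$ to $p(0,x_0)-p(t,x_0)$. There are at least $\log_4\frac1{48t}$ of these indices, and all the others together contribute $O(t)$. This proves $(ii)$.

\subsubsection{Optimality of the initial layer}
Suppose that \eqref{est:p} holds and $2\alpha\sigma\geq1$. Fix a real trigonometric polynomial $A$ on $\T^2$. For a large integer $\lambda$, let $\nu=\lambda^{1-2\alpha}$, $\tau=1/\lambda$ and $T=3/\lambda$. Then $\nu^\sigma\tau^{\sigma-1}=\lambda^{1-2\alpha\sigma}\leq1$. Set
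\[
v(t):=\lambda^{-1-\theta}e^{-\nu t(-\Delta)^\alpha}\nabla^\perp(A\sin\lambda x_1),\qquad\Pi:=(-\Delta)^{-1}\div\div(v\otimes v).
\]
The field $v$ has a bounded number of Fourier modes, all at bounded distance from $\pm\lambda e_1$. Comparing Fourier coefficients we find, uniformly on $[0,T]\times\T^2$ as $\lambda\to\infty$,
\[
\lambda^\theta v=e^{-\lambda t}A\cos(\lambda x_1)e_2+o(1),\qquad\lambda^{2\theta}\Pi=\tfrac12e^{-2\lambda t}\mathcal R(A^2)+o(1),
\]
where $\mathcal R:=(-\Delta)^{-1}\partial_2^2$. Likewise $\|v(t)\|_{C^\theta}\lesssim\|A\|_{C^0}+o(1)$.

For fixed $\lambda$ and small $\eps$, the classical energy method gives a smooth solution $(u^\eps,p^\eps)$ of \eqref{NS} on $[0,T]$ with datum $\eps v(0)$, and $u^\eps/\eps\to v$ in $C^0([0,T],C^1)$ as $\eps\to0$. Hence $p^\eps/\eps^2\to\Pi$ uniformly. For these solutions $\mu\leq3$. We use \eqref{est:p} to bound the second difference of $p^\eps$ at the times $1/\lambda$, $2/\lambda$, $3/\lambda$, divide by $\eps^2\lambda^{-2\theta}$, and let $\eps\to0$ and then $\lambda\to\infty$. The result is $\|\mathcal R(A^2)\|_{C^0}\leq C\|A\|_{C^0}^2$, with $C$ independent of $A$. Taking $A=1\pm B$, we deduce that $\mathcal R$ is bounded on $C^0(\T^2)$. This is false, because the kernel of $\mathcal R$ is not integrable near the origin.\qed

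\appendix
\section{Kernel estimates and local averages}\label{A:kernel}
Let $\Gamma(y,z)$ be the symmetric Neumann function of $-\Delta$ in $\Omega$, or the Green function of the torus. It is smooth off the diagonal of $\Om\times\Om$ and satisfies the classical bounds (see for instance \cite{So70})
\begin{equation}\label{green}
|D_y^jD_z^k\Gamma(y,z)|\leq C_{j,k}|y-z|^{2-d-j-k}\qquad\text{for }j\geq1,\ k\geq0.
\end{equation}
We recall why they hold. Let $|y-z|=4R$ and $F\in C_c^\infty(B_R(z)\cap\Omega;\R^d)$. The solution of $-\Delta w=\div F$, $\partial_nw=0$ satisfies $\|\nabla w\|_{L^2}\leq\|F\|_{L^2}$ and is harmonic near $y$. Local estimates up to the boundary give $|D^jw(y)|\leq C_jR^{1-j-d/2}\|F\|_{L^2}$. By duality,
\[
\|\nabla_zD^j_y\Gamma(y,\cdot)\|_{L^2(B_R(z)\cap\Omega)}\leq C_jR^{1-j-d/2}.
\]
Away from $y$, the function $D^j_y\Gamma(y,\cdot)$ is harmonic with zero normal derivative, so the same local estimates give \eqref{green} for $k\geq1$. The case $k=0$ follows by integrating in $z$ along a path which moves away from $y$.

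\begin{proof}[Proof of Lemma \ref{l:kernel}]
We have $D^j\psi(y)=\int D_y^j\Gamma(y,z)\varphi(z)\,dz$ when $j=1$, and for all $j\geq1$ when $y\notin\overline{B_r(x)}$. If $|y-x|\geq\frac32r$, we subtract from $D^j_y\Gamma(y,\cdot)$ its Taylor polynomial of degree $m-1$ at $x$. Then \eqref{green} gives $|D^j\psi(y)|\lesssim r^m|y-x|^{2-d-j-m}$ for $j=2,3$. In $B_{2r}(x)$ we have $|\nabla\psi|\lesssim r^{1-d}$, again by \eqref{green}. Interior estimates for $-\Delta\nabla\psi=\nabla\varphi$ then give the required bound in $B_{3r/2}(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:averages}]
Since $\partial\Omega$ is locally a graph with small slope, we can choose $r_0$ so that for every $x\in\Om$ there is a unit vector $e$ with
\[
B_{4r}(y+5re)\subset\Omega\qquad\text{for all }y\in\Om\cap B_{r_0}(x)\text{ and }r\leq r_0.
\]
Let $\eta_0,\dots,\eta_d\in C_c^\infty(B_1(5e))$ be dual to the functions $1,z_1,\dots,z_d$, with bounds independent of $e$. Set $\varphi_{y,r}:=r^{-d}\eta_0((\cdot-y)/r)$; the estimates below hold for any such choice of $e$.

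For affine $P$ we have $\int\varphi_{y,r}P=P(y)$. Hence $r\partial_r\varphi_{y,r}\in C\A_2(y+5re,r)$, and $|\partial_r\langle F,\varphi_{y,r}\rangle|\lesssim Hr^{s-1}$. As $r\to0$, the averages $\langle F,\varphi_{y,r}\rangle$ thus converge uniformly in $y$, and their limit represents $F$. It follows that $|F(y)-\langle F,\varphi_{y,r}\rangle|\leq C_sHr^s$. Taking $r=r_0$ gives $\|F\|_{C^0}\leq C_sH$.

For $y\in\Om\cap B_r(x)$, the function
\[
\varphi_{y,r}-\varphi_{x,r}-\sum_{k=1}^d\frac{y_k-x_k}r\,r^{-d}\eta_k\Big(\frac{\cdot-x}r\Big)
\]
belongs to $C\A_2(x+5re,2r)$. Therefore, on $\Om\cap B_r(x)$, $F$ differs from an affine function by at most $C_sHr^s$. For $s=1$ this bounds the second differences of $F$. For $s\neq1$ it is Campanato's characterization of $C^s_*(\Om)$, see \cite{Ca64}.
\end{proof}

\section{The dissipative term}
\begin{lemma}\label{l:viscous}
Let $\nu,\alpha>0$ and $\sigma\in[0,1]$. Let $u$ and $\tilde u$ be continuous weak solutions of \eqref{NS} in $[t_0,t_1]\times\T^d$, whose $C^\theta$ norms are at most $M$ at all times, and let $w:=\tilde u-u$. Then for $t\in(t_0,t_1]$
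\[
\|\nu(-\Delta)^\alpha P_\lambda w(t)\|_{L^\infty}\lesssim\big(M\lambda^{1-\theta}+\nu^\sigma(t-t_0)^{\sigma-1}\lambda^{2\alpha\sigma}\big)\|w\|_{C^0([t_0,t_1]\times\T^d)}.
\]
If $\sigma=1$, this also holds for $t=t_0$.
\end{lemma}
\begin{proof}
We may assume $t_0=0$. Let $\mathbb P$ be the Leray projection and $\mathcal L:=\nu(-\Delta)^\alpha$. Then
\[
\partial_tw+\mathcal Lw+\mathbb P\div(w\otimes\tilde u+u\otimes w)=0.
\]
Fix $(t,x)$. By Peano's theorem there is a $C^1$ curve $X$ on $[0,t]$ with $X'(s)=\tilde u(s,X(s))$ and $X(t)=x$. Set
\[
W(s,y):=w(s,X(s)+y),\qquad U(s,y):=u(s,X(s)+y)-u(s,X(s)),
\]
and define $\tilde U$ from $\tilde u$ in the same way. Since $W$ is divergence free, we have $X'\cdot\nabla W=\mathbb P\div(W\otimes X')$, and $\div(c\otimes W)=0$ for every constant vector $c$. Therefore
\[
\partial_sW+\mathcal LW=-\mathbb P\div F,\qquad F:=W\otimes\tilde U+U\otimes W,\qquad|F(s,y)|\leq2M\|w\|_{C^0}|y|^\theta.
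\]
Duhamel's formula, applied to the finitely many Fourier modes of $P_\lambda W$, gives
\[
\mathcal LP_\lambda w(t,x)=\big[\mathcal Le^{-t\mathcal L}P_\lambda W(0)\big](0)-\int_0^t\big[\mathcal Le^{-(t-s)\mathcal L}P_\lambda\mathbb P\div F(s)\big](0)\,ds.
\]
Let $\beta:=\nu\lambda^{2\alpha}$. After the rescaling $\xi\mapsto\lambda\xi$, the symbols of $\mathcal Le^{-s\mathcal L}P_\lambda$ and $\lambda^{-1}\mathcal Le^{-s\mathcal L}P_\lambda\mathbb P\div$ are supported in a fixed annulus. Their derivatives up to order $d+1$ are bounded by $C\beta e^{-c\beta s}$, with $c=c(\alpha)>0$. So both operators are convolutions on $\R^d$ with kernels bounded by $C\beta e^{-c\beta s}\lambda^d(1+\lambda|y|)^{-d-1}$. Since $\theta<1$, we obtain
\[
|\mathcal LP_\lambda w(t,x)|\lesssim\|w\|_{C^0}\Big(\beta e^{-c\beta t}+M\lambda^{1-\theta}\int_0^t\beta e^{-c\beta(t-s)}\,ds\Big).
\]
The integral is at most $1/c$, and $\beta e^{-c\beta t}\lesssim\beta^\sigma t^{\sigma-1}$.
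\end{proof}

\end{document}
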